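\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\fa}{\varphi}
\newcommand{\ua}{\underline{a}}
\newcommand{\subsec}[2]{\par\medskip\noindent{\bf #1.} {\sc #2.}\par\smallskip}

\begin{document}
\begin{center}
{\Large The order of the potential function of a recurrent\\[1mm]
random walk on $\mathbb Z$ with infinite variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, up to bounded factors and on each half line, the potential function $a(x)$ of every irreducible recurrent random walk on $\mathbb Z$ with infinite variance. The mean need not exist. The answer is the sum of an explicit integral of the tails and a non-negative arithmetic term. The latter can be dropped under a weak regularity condition, and in general it contributes at most a factor $\log x$, which is attained. For walks with zero mean we prove that
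$$a(x)+a(-x)\ge x/m(x)\quad\mbox{for every } x\ge1,$$
where $m(x)=\int_0^xdy\int_y^\infty P[|X|>u]du$ and $X$ is a step. This is the optimal form of a bound of Uchiyama. We show that his sufficient conditions for $a(x)+a(-x)\asymp x/m(x)$ and for $a(-x)/a(x)\to0$ are both necessary, and we solve his problem on when $a(-x)/a(x)$ is bounded away from zero.

\medskip\noindent
{\bf Key words}: recurrent random walk; potential function; infinite variance; ladder height; truncated moments\\
{\bf AMS MSC}: Primary 60G50, Secondary 60J45.
\end{abstract}

\section{Introduction and Statements of Results}

Let $S_n$ be a random walk on $\mathbb Z$, started at $0$, whose steps are independent copies of a variable $X$ with distribution $F$. Throughout, the walk is irreducible and recurrent and $EX^2=\infty$. Its potential function and the even part of it are
\[
a(x)=\sum_{n=0}^\infty\big(P[S_n=0]-P[S_n=-x]\big),\qquad \bar a(x)=\tfrac12[a(x)+a(-x)].
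\]
By Spitzer's theory \cite[Chapter VII]{S} the series converges, and $a$ determines the Green function and the hitting distribution of every finite set. Our purpose is to find the orders of $a(x)$ and of $a(-x)$ as $x\to\infty$ with no further hypothesis.

We adopt the notation of \cite{U1}. Put $\psi(t)=Ee^{itX}$ and, for real $y\ge0$,
\begin{gather*}
\mu_\pm(y)=P[\pm X>y],\qquad c_\pm(y)=\int_0^yu\mu_\pm(u)du,\qquad A(y)=\int_0^y(\mu_+-\mu_-)du,\\
\eta_\pm(y)=\int_y^\infty\mu_\pm(u)du,\qquad m_\pm(y)=\int_0^y\eta_\pm(u)du=c_\pm(y)+y\eta_\pm(y).
\end{gather*}
Let $\mu=\mu_++\mu_-$, and define $c,\eta,m$ likewise. The second line is used only if $E|X|<\infty$; recurrence then forces $EX=0$, so that $A=\eta_--\eta_+$. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $F$, and $f\asymp g$ if $f\lesssim g\lesssim f$. In this section such relations refer to all sufficiently large integers $x$.

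The closest earlier work is that of Uchiyama \cite{U1}. For $EX=0$ he proved that $\bar a(x)\ge C_*x/m(x)$ for large $x$, with a universal $C_*>0$. He also proved that $\bar a(x)\asymp x/m(x)$ under the condition
\[
{\rm(H)}\qquad\qquad \liminf_{t\downarrow0}\frac{|1-\psi(t)|}{t\,\eta(1/t)}>0,\qquad\qquad
\]
and that $a(-x)/a(x)\to0$ if $m_+/m\to0$ (Theorems 1, 2 and 6 there). He asked whether (H) is necessary for $\bar a(x)\asymp x/m(x)$, and confirmed this when $m_+\sim m_-$. He also posed the problem of finding conditions for
\[
\de_*:=\liminf_{x\to\infty}a(-x)/a(x)>0,
\]
which was undecided even when $\liminf\mu_+/\mu_->0$.

The two sides $a(\pm x)$ have been estimated separately for special classes: walks attracted to stable laws, under side conditions (\cite{B}, \cite[Section 8.1]{U1}), relatively stable walks \cite[Theorem 7]{U1}, and walks with an integrable ladder height \cite[Theorem 2]{U2}. For centred L\'evy processes with a lower scaling index larger than one, the analogue of $\bar a$ is estimated in \cite{GLM}. The subject is also treated in the monograph \cite{U3}, which we have not been able to consult.

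To state the main result we introduce
\[
M(y)=c(y)+y|A(y)|,\qquad \chi(y)=c(y)/M(y),\qquad d_\pm(y)=(\mp A(y))\vee0 .
\]
The ratio $M(y)/y^2$ is comparable to Pruitt's function \cite{P}, and $M\le m$ if $EX=0$. For $x\ge1$ put
\begin{gather*}
\La(x)=\frac1{M(1)}+\int_1^x\frac{c(y)}{M^2(y)}dy,\\
\La_\pm(x)=\int_1^x\frac{y\mu_\pm(y)+\chi(y)d_\pm(y)}{M^2(y)}\,y\,dy
+x\int_x^\infty\frac{\chi(y)y\mu_\pm(y)+d_\pm(y)}{M^2(y)}\,dy .
\end{gather*}
Next let $q(y)=E[X^2;|X|\le y]$ and $\nu(y)=E[X;|X|\le y]$, and let
\[
B=\big\{y\ge1:\ y^2\mu(y)\ge2\big(q(y)+y|\nu(y)|\big)\big\}.
\]
This is the set of scales $y$ at which the jumps longer than $y$ dominate. With $\fa(t)=\Re\,[1/(1-\psi(t))]\ge0$, define
\[
\De(x)=\int_{\pi/x}^\pi{\bf 1}_B(\pi/t)\,(1-\cos xt)\,\fa(t)\,dt .
\]
All the integrands in $\La$, $\La_\pm$ and $\De$ are non-negative.

\begin{theorem}\label{T1}
For every irreducible recurrent walk with infinite variance,
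\[
a(x)\asymp\La_-(x)+\De(x),\qquad a(-x)\asymp\La_+(x)+\De(x),
\]
and $\bar a(x)\asymp\La(x)+\De(x)$.
\end{theorem}

The two sides of the second relation vanish if $P[X\ge2]=0$, and similarly for the first. The term $\De$ records arithmetic properties of the long jumps. It can be omitted under the condition
\[
{\rm(R)}\qquad\qquad\limsup_{y\to\infty}\frac{y^2\mu(y)}{q(y)+y|\nu(y)|}<\infty .\qquad\qquad
\]
This condition holds for every $F$ attracted to a stable law, since then $y^2\mu=O(q)$. It holds for every relatively stable $F$, since then $y\mu=o(|\nu|)$. By Theorem \ref{T3} it also holds under (H).

\begin{theorem}\label{T2}
{\rm(i)} If {\rm(R)} holds, then $a(\mp x)\asymp\La_\pm(x)$ and $\bar a(x)\asymp\La(x)$.

{\rm(ii)} In all cases $\La_\pm(x)\lesssim a(\mp x)\lesssim\La_\pm(x)\log x$. The factor $\log x$ cannot be replaced by $o(\log x)$, even for symmetric $F$.
\end{theorem}

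In Section 6.1 we give two symmetric walks whose functions $c$ are comparable while their potential functions are not. An arithmetic term is therefore unavoidable in Theorem \ref{T1}.

The next theorem gives the best constant in Uchiyama's lower bound and answers his question on (H).

\begin{theorem}\label{T3}
Suppose $EX=0$.

{\rm(i)} $\bar a(x)\ge x/(2m(x))$ for every integer $x\ge1$.

{\rm(ii)} The following are equivalent:
\[
{\rm(a)}\ \ \bar a(x)\asymp x/m(x);\qquad{\rm(b)}\ \ \mbox{{\rm(H)} holds};\qquad{\rm(c)}\ \ \liminf_{y\to\infty}M(y)/m(y)>0 .
\]

{\rm(iii)} If {\rm(H)} holds, then so does {\rm(R)}, and
\[
a(\mp x)\asymp E\Big[(|X|\wedge x)\frac{X^2}{m^2(|X|)};\ \pm X\ge2\Big]+x\int_x^\infty\frac{d_\pm(y)}{m^2(y)}dy .
\]
\end{theorem}

The constant in (i) cannot be improved even asymptotically, because $\bar a(x)\sim x/(2m(x))$ in the domain of attraction of the normal law \cite[Proposition 61(i)]{U1}.

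We have two applications to the ratio $a(-x)/a(x)$. The `if' part of the first is Theorem 6 of \cite{U1}.

\begin{corollary}\label{C4}
$a(-x)/a(x)\to0$ as $x\to\infty$ if and only if $E|X|<\infty$ and $m_+/m\to0$.
\end{corollary}

\begin{corollary}\label{C5}
{\rm(i)} $\de_*>0$ if and only if $x/M(x)\lesssim\La_+(x)+\De(x)$. Under {\rm(R)} the term $\De$ may be omitted.

{\rm(ii)} $\de_*>0$ whenever $\liminf\,[c_+(y)+yd_+(y)]/M(y)>0$, in particular whenever
\[
\liminf_{y\to\infty}\frac{\mu_+(y)}{\mu_-(y)}>0\quad\mbox{and}\quad\limsup_{y\to\infty}\frac{yA(y)}{c(y)}<\infty .
\]
\end{corollary}

Balance of the tails alone is not enough: in Section 6.2 we construct a walk with zero mean, $\mu_+\sim\mu_-$ and $\de_*=0$.

Section 2 contains elementary and Fourier estimates, which suffice for $\bar a$. The smaller of $a(x)$ and $a(-x)$ may be negligible compared with $\bar a(x)$, and in Section 3 we estimate it by means of the ladder heights. Theorems \ref{T2} and \ref{T3} are proved in Section 4 and the corollaries in Section 5. Section 6 contains the examples.

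\section{Preliminaries}

Replacing $X$ by $-X$ interchanges $a(x)$ with $a(-x)$ and $\La_-$ with $\La_+$, and preserves $M,\La,B$ and $\De$. We therefore concentrate on $a(-x)$ and $\La_+$.

\subsec{2.1}{The functionals of the tails}

We have $2c(y)=E[X^2\wedge y^2]=q+y^2\mu$ and $A=\nu+y(\mu_+-\mu_-)$. Hence $c(ky)\le k^2c(y)$ for $k\ge1$, $M(y)\to\infty$, and
\begin{equation}\label{Mq}
y^2\mu\le2c,\qquad M\le q+y|\nu|+\tfrac32y^2\mu .
\end{equation}
Put $W(y)=y/M(y)$. Since $|A'|\le\mu$, we have almost everywhere
\begin{equation}\label{der}
|A|\le M'\le|A|+2y\mu,\qquad-3c/M^2\le W'\le c/M^2 .
\end{equation}
It follows that for $k,y\ge1$,
\begin{equation}\label{dbl}
\begin{gathered}
M(y)\le M(ky)\le3k^2M(y),\qquad W(ky)\le kW(y),\\
W(y)\le\La(y)\le\La(ky)\le k\La(y).
\end{gathered}
\end{equation}
Here the second inequality uses $|A(ky)|\le|A(y)|+ky\mu(y)$, and the last one uses $\La(ky)-\La(y)\le(k-1)W(y)$. We shall apply (\ref{dbl}) without comment.

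Write $\La_+(x)=J(x)+xT(x)$, where $J$ and $T$ are the two integrals in the definition. Then
\begin{equation}\label{JT}
J\le3\La,\qquad T\le3/M,\qquad \La_+\le6\La .
\end{equation}
The first bound follows from $y^2\mu\le2c$ and $\chi y|A|\le c$. For the second, note that $\int_x^\infty|A|M^{-2}dy\le1/M(x)$ by (\ref{der}), and that $\int_x^\infty M^{-2}dc\le\int_0^\infty(u\vee M(x))^{-2}du=2/M(x)$.

\begin{lemma}\label{L6}
$\La\le3W+12J$ on $[1,\infty)$.
\end{lemma}
\begin{proof}
We have $1/W=c/y+A+2d_+$ and $(c/y+A)'=2\mu_+-c/y^2$. Therefore
\[
(W+2d_+W^2)'=c/M^2-2\mu_+W^2+4d_+WW' .
\]
Integrate from $1$, and use $d_+W\le1$ and $d_+W|W'|\le3\chi d_+y/M^2$.
\end{proof}

For $x\ge2$ put
\[
\vt(y)=\frac{y^2\mu_+(y)+yd_+(y)}{M(y)},\quad W_x(z)=\max_{x\le y\le z}W(y),\quad\zeta(x)=\sup\big(\{2\}\cup(B\cap[1,x])\big).
\]

\begin{lemma}\label{L7}
Suppose $P[X\ge2]>0$ and let $x\ge2$. Then

{\rm(a)} $E[W_x^2(X);X>x]\le8\La_+(x)/x$;

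{\rm(b)} $J(y)\le10(1\vee y/x)\La_+(x)$ for $y\ge1$;

{\rm(c)} $\vt(y)\lesssim M(y)\La_+(x)/x$ for $y\ge x$;

{\rm(d)} $\vt\ge1/8$ on $B$, and $\La(\zeta(x))\lesssim\La_+(x)$.
\end{lemma}
\begin{proof}
For $y\ge2$ we have
\begin{equation}\label{loc}
y\mu_+(y)W^2(y)\le8J(y),\qquad d_+(y)\le d_+(u)+y\mu_+(y)\quad(y\le u\le2y).
\end{equation}
The first comes from restricting $J$ to $[y/2,y]$ and the second from $A'\le\mu_+$.

By (\ref{der}), $W_x^2(z)\le W^2(x)+2\int_x^z\chi yM^{-2}dy$. So the expectation in (a) is at most $\mu_+(x)W^2(x)+2T(x)$, which proves (a). In particular
\begin{equation}\label{muW}
\mu_+(y)W^2(y)\le8\La_+(x)/x\qquad(y\ge x).
\end{equation}
Thus $J(y)-J(x)\le8y\La_+(x)/x+yT(x)$ for $y\ge x$, which proves (b). Averaging the second inequality of (\ref{loc}) over $u$ gives $yd_+(y)\le M^2(2y)T(y)+y^2\mu_+(y)$. Together with (\ref{muW}) this proves (c).

On $B$ we have $M\le2y^2\mu\le4c$ by (\ref{Mq}), and
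\[
y\mu_++d_+=(y\mu_+)\vee(y\mu_--\nu)\ge\tfrac12(y\mu-|\nu|)\ge\tfrac14y\mu .
\]
Hence $\vt\ge1/8$ there. If $y\in B\cap[2,x]$, then $\chi\ge1/48$ on $[y,2y]$, so (\ref{loc}) gives
\[
\tfrac18W(y)\le[y\mu_+(y)+d_+(y)]W^2(y)\lesssim J(2y).
\]
By Lemma \ref{L6} and (b), $\La(y)\lesssim\La_+(x)$. Finally $\La(2)\lesssim\La_+(x)$ because $J(2)>0$.
\end{proof}

\subsec{2.2}{The characteristic function}

\begin{lemma}\label{L8}
Let $y\ge1$, $t=\pi/y$ and $N(y)=\sqrt{q(y)M(y)}+y|\nu(y)|$.

{\rm(a)} $\Re(1-\psi(t))\le\pi^2c(y)/y^2$, and $|1-\psi(h)|\le CM(y)/y^2$ for $|h|\le t$ with a universal $C$.

{\rm(b)} $|1-\psi(t)|\gtrsim N^2(y)/(y^2M(y))$. If $y\notin B$, then $|1-\psi(t)|\gtrsim M(y)/y^2$.

{\rm(c)} $N(y)\gtrsim y/\La(y)$ for large $y$, and $|1-\psi(t)|\gtrsim1/(M(y)\La^2(y))$ for all $y\ge1$.

{\rm(d)} $\int_{t/2}^t|1-\psi(h)|^{-1}dh\lesssim\La(y)$.
\end{lemma}
\begin{proof}
Functionals without an argument are evaluated at $y$. Part (a) follows from $1-\cos u\le(u^2/2)\wedge2$ and $|1-\psi(h)|\le t|\nu|+t^2q/2+2\mu$.

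(b) Let $\rho=y^2|1-\psi(t)|$. From $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$ we get $2q\le\rho$. Split $\Im\psi(t)=E\sin tX$ at $|X|=y$. The bounds $|u-\sin u|\le u^2$ and $\sin^2u\le2(1-\cos u)$ and the Schwarz inequality give
\[
\pi y|\nu|\le\rho+\pi^2q+\sqrt{2y^2\mu\rho}.
\]
As $\rho\lesssim M$, we obtain $N\lesssim\sqrt{M\rho}$. If $y\notin B$, then $M\le4(q+y|\nu|)\le8N$ by (\ref{Mq}).

(c) Put $z=y\sqrt{q/(2M)}$. Then $z\le y$ and $z^2\mu\le q$. Also $z\ge1$ for large $y$, since $q\to\infty$ and $M/y^2$ is bounded. We have
\[
2c(z)\le q+z^2\mu\le2q,\qquad|A(z)-\nu|\le E[|X|;z<|X|\le y]+z\mu\le2q/z .
\]
Hence $1/\La(y)\le1/W(z)\le3q/z+|\nu|\le5N/y$. The second assertion follows from (b) for large $y$. For bounded $y$ it holds because $\psi\ne1$ on $(0,\pi]$.

(d) Let $\de$ be the minimum of $|1-\psi|$ on $[t/2,t]$, attained at $\pi/y_0$. By (c), $\de\gtrsim1/(M\La^2)$. If $y_0\notin B$, then $\de\gtrsim M/y^2$. If $y_0\in B$, then $\mu\ge\mu(y_0)\gtrsim M/y^2$. In both cases $\de(\de+2\mu)\gtrsim(y\La)^{-2}$. On $[t/2,t]$,
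\[
2|1-\psi(h)|\ge E\big[\de+\mu(1-\cos hX)\,\big|\,|X|>y\big].
\]
For $|k|>y$ the interval $[0,t]$ contains a half period of $\cos hk$, so that
\[
\int_0^t\frac{dh}{\de+\mu(1-\cos hk)}\le\frac{2t}{\sqrt{\de(\de+2\mu)}}\lesssim\La .
\]
Jensen's inequality completes the proof.
\end{proof}

We record two consequences, valid for $x\ge1$. By (a) and (b), $\fa(\pi/y)\lesssim y^2c(y)/M^2(y)$ for $y\notin B$, whence
\begin{equation}\label{offB}
\int_{\pi/x}^\pi\big(1-{\bf 1}_B(\pi/t)\big)\fa(t)dt\lesssim\La(x).
\end{equation}
Summing (d) over $y=2^k$, $k\ge0$, and using $\La(y)\le(1\vee y/x)\La(x)$, we get
\begin{equation}\label{blocks}
\int_0^\pi\frac{(xt)^2\wedge(xt)^{-1}}{|1-\psi(t)|}dt\lesssim\La(x),\qquad\int_{\pi/x}^\pi\fa(t)dt\lesssim\La(x)\log2x .
\end{equation}

\begin{lemma}\label{L9}
For a bounded interval $I$ and real $x,z$ we have, with universal constants, $\sup_{t\in I}(1-\cos zt)\gtrsim1\wedge z^2|I|^2$ and
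\[
\int_I(1-\cos xt)(1-\cos zt)dt\gtrsim(1\wedge x^2|I|^2)\,|I|\,\sup_{t\in I}(1-\cos zt).
\]
\end{lemma}
\begin{proof}
Let $\|u\|$ be the distance from $u$ to $2\pi\mathbb Z$, so that $1-\cos u\asymp\|u\|^2$. On an interval of length $L>0$ the supremum $D$ of $\|u\|$ is at least $(L/2)\wedge\pi$. The subset on which $\|u\|\le D/36$ is empty unless $D\le2L$, and in that case its measure is at most $(D/18)(2+L/2\pi)\le L/4$. So on at least half of $I$ both factors of the integrand are comparable to their suprema.
\end{proof}

\subsec{2.3}{The even part of $a$}

We use the following facts from \cite[Chapter VII]{S}. The function $a$ is non-negative and subadditive, $\bar a(x)\to\infty$, and
\begin{equation}\label{harm}
Ea(x+X)=a(x)+{\bf 1}(x=0).
\end{equation}
If $P[X\ge2]=0$, then $a(-x)=0$ for all $x\ge0$.

We have $|1-r\psi(t)|\ge r\Re(1-\psi(t))\gtrsim t^2$ for $\frac12\le r<1$ and $|t|\le\pi$. Abel summation and dominated convergence therefore give
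\begin{equation}\label{D2}
a(k+x)+a(k-x)-2a(k)=\frac1\pi\int_{-\pi}^\pi\frac{e^{ikt}(1-\cos xt)}{1-\psi(t)}dt .
\end{equation}
The case $k=0$ is the familiar formula $\pi\bar a(x)=\int_0^\pi(1-\cos xt)\fa(t)dt$.

\begin{proposition}\label{P10}
For all $x\ge1$, $\bar a(x)\ge C_0\La(x)$ with a universal $C_0>0$, and $\bar a(x)\asymp\La(x)+\De(x)$.
\end{proposition}
\begin{proof}
Let $y=2^k\le x$, $k\ge0$, and $I=[\pi/2y,\pi/y]$. Since $\fa(t)=E[1-\cos tX]/|1-\psi(t)|^2$, Lemmas \ref{L8}(a) and \ref{L9} give, with universal constants,
\[
\int_I(1-\cos xt)\fa(t)dt\gtrsim\frac{y^3}{M^2(y)}E\Big[1\wedge\frac{X^2}{y^2}\Big]=\frac{2yc(y)}{M^2(y)}\ge\frac12\int_y^{2y}\frac{c}{M^2}du .
\]
For $y=1$ the third member is also at least $2/(3M(1))$, as $M(1)\le3c(1)$. Summation over $k$ proves the first assertion. Clearly $\De\le\pi\bar a$. The upper bound follows from (\ref{offB}) and the first bound in (\ref{blocks}).
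\end{proof}

\section{Proof of Theorem \ref{T1}}

Put
\[
b(x)=a(-x),\qquad s=a+b=2\bar a,\qquad\ua=a\wedge b .
\]
For $f=a,b,s$ or $\ua$ let $f^*(x)=\max_{0\le k\le x}f(k)$. Subadditivity gives
\begin{equation}\label{sub}
b^*(y)\le2(y/x)b^*(x)\quad(y\ge x\ge1),\qquad xb(x)\le2\sum_{k=1}^xb(k),
\end{equation}
and the same inequalities for $a$.

\subsec{3.1}{Comparison of $a$ with its running maximum}

\begin{lemma}\label{L11}
For $x\ge1$,

{\rm(a)} $s^*(x)\le5\,[a^*(x)\wedge b^*(x)]+C\La(x)$, where $C$ depends only on $F$;

{\rm(b)} $a^*(x)\wedge b^*(x)\le3\,\ua^*(x)$.
\end{lemma}
\begin{proof}
(a) Sum (\ref{D2}) over $-x<k\le0$. The sum of the $e^{ikt}$ has modulus at most $x\wedge(\pi/|t|)$. By (\ref{blocks}) and $a(k-x)\ge0$ we get
\[
\sum_{k=1}^xa(k)\le2xb^*(x)+Cx\La(x).
\]
Now (\ref{sub}) yields $a^*\le4b^*+2C\La$. The same holds with $a$ and $b$ interchanged.

(b) Let $\de=\ua^*(x)$. We may assume that there is a first $y\in[1,x]$ with $a(y)\vee b(y)>2\de$, and by symmetry that $a(y)>2\de$. If $b((k-1)y)\le\de$ and $ky\le x$, then $a(ky)\ge a(y)-b((k-1)y)>\de$, so $b(ky)\le\de$. By induction $b\le\de$ at all multiples of $y$ in $[0,x]$. Since $b\le2\de$ on $[0,y)$, we get $b^*(x)\le3\de$.
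\end{proof}

We need the following inequality of Uchiyama (\cite[Lemma 3.2]{U2}, \cite[Lemma 35]{U1}):
\[
a(v)a(-v)\le a(-v)a(u+v)+a(v)a(u)\qquad(u,v\in\mathbb Z).
\]
It implies, for all integers $x$ and $v$,
\begin{gather}
\ua(v)\le b(x)+b(x+v),\label{U1}\\
a(x+v)>2a(v)\ \Longrightarrow\ b(x+v)\le2b(x)\ \mbox{ and }\ \ua(v)\le3b(x).\label{U2}
\end{gather}
For (\ref{U1}) take $u=-x-v$. For (\ref{U2}) replace $(u,v)$ by $(v,-x-v)$ and then use (\ref{U1}).

In \cite[Lemma 39]{U1} the same inequality is used to show that $b$ is almost increasing if $\limsup b/a<1$. The next lemma needs no such hypothesis.

\begin{lemma}\label{L12}
For all large $x$, $b(x)\gtrsim b^*(x)\wedge s(x)$ and $a(x)\gtrsim a^*(x)\wedge s(x)$.
\end{lemma}
\begin{proof}
We prove the first bound. Let $\ep>0$ be a small constant, and let $x$ be so large that $s(1)\le\ep s(x)$. Put $\beta=b(x)$. It suffices to show that $\beta\le\ep s(x)$ implies $b^*(x)\le12\beta$.

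Let $u\le x$ be the first positive integer with $s(u)\ge s(x)/5$. For $0\le v\le u$ we have $s(v)\le s(x)/4$, so that $a(x+v)\ge a(x)-b(v)>2a(v)$. By (\ref{U2}), $\ua^*(u)\le3\beta$. Lemma \ref{L11} now gives $s(x)/5\le45\beta+C\La(x)$, so $s(x)\le10C\La(x)$ if $\ep\le1/450$. By Proposition \ref{P10} there is therefore a constant $C_1>0$, independent of $\ep$, such that
\[
s(z)\ge C_1s(x)\qquad\mbox{for all }z\ge x/2 .
\]

Take $\ep<C_1/17$. We show by induction that
\[
\ua(v)\le3\beta\quad\mbox{and}\quad b(x\pm v)\le4\beta\qquad(0\le v\le x/2).
\]
This is clear for $v=0$. If it holds for $v-1$, then $b(x\pm v)\le4\beta+s(1)\le5\ep s(x)$. Hence $a(x\pm v)>12\ep s(x)$, while $\ua(v)\le6\ep s(x)$ by (\ref{U1}). Choose $w\in\{v,-v\}$ with $a(w)=\ua(v)$. Then (\ref{U2}) gives $b(x+w)\le2\beta$ and $a(w)\le3\beta$, and so $b(x-w)\le\beta+a(w)\le4\beta$. This completes the induction.

It follows that $\ua^*(x)\le4\beta$, so $a^*(x)\wedge b^*(x)\le12\beta$. As $a(x)>12\beta$, we conclude that $b^*(x)\le12\beta$.
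\end{proof}

\subsec{3.2}{Ladder heights}

Let $Z\ge1$ and $-Y\le0$ be independent and distributed as the first strict ascending and the first weak descending ladder heights. Denote the renewal sequences of $Z$ and $Y$ by $u_{\rm as}$ and $v_{\rm ds}$, and their renewal functions by $U$ and $V$. Put
\[
\ell(y)=E[Z\wedge y],\qquad\hat\ell(y)=E[Y\wedge y].
\]
Erickson's inequality \cite{E} states that $y\le U(y)\ell(y)\le2y$, and likewise for $V\hat\ell$. The Wiener--Hopf factorisation and duality \cite[Sections XII.2--3]{F} give
\begin{gather}
Ef(X)=E[f(Z)+f(-Y)-f(Z-Y)]\qquad(f\mbox{ bounded}),\label{WH}\\
P[Z=k]=\sum_{j\ge0}v_{\rm ds}(j)P[X=k+j]\qquad(k\ge1).\label{Zk}
\end{gather}
In particular
\begin{equation}\label{muZ}
\mu_+(y)=P[Z-Y\le y<Z],\qquad\mu_-(y)=P[Y-Z\le y<Y].
\end{equation}

Part (a) of the next lemma is the counterpart of an estimate of Grzywny \cite{G} for L\'evy processes. We include a direct proof.

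\begin{lemma}\label{L13}
For $y\ge1$,

{\rm(a)} $\frac13M(y)\le\ell(y)\hat\ell(y)\le16M(y)$;

{\rm(b)} $\vt(y)\le48\,yP[Z>y/2]/\ell(y)$;

{\rm(c)} $\ell(y)\le2E[Z;Z\le y]+6\vt(y)\ell(y)$.
\end{lemma}
\begin{proof}
Take $f(z)=(z\wedge y)\vee(-y)$ in (\ref{WH}). Then $A(y)=E\Gamma$, where $\Gamma=f(Z)+f(-Y)-f(Z-Y)$ satisfies
\begin{align*}
0\le\Gamma&\le Z(Y\wedge y)/y&&\mbox{on }\{Z\le y\},\\
0\le\Gamma+Y\wedge y&\le2y\,{\bf 1}(Z-Y\le y)&&\mbox{on }\{Z>y\}.
\end{align*}
Taking expectations, and using (\ref{muZ}) and $\ell(y)=E[Z;Z\le y]+yP[Z>y]$, we find that at the point $y$
\begin{equation}\label{two}
d_+\le P[Z>y]\,\hat\ell,\qquad\ell\hat\ell\le2E[Z;Z\le y]\,\hat\ell+2\vt M .
\end{equation}
The mirror images of these inequalities, with $Z$ and $Y$ interchanged, hold as well.

By (\ref{muZ}), $c_\pm\le E[(Z\wedge y)(Y\wedge y)]=\ell\hat\ell$, and by (\ref{two}), $y|A|\le\ell\hat\ell$. So $M\le3\ell\hat\ell$, and (c) follows from (\ref{two}).

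Suppose that $\ell\hat\ell\ge8M$. Since $\vt\le2$, (\ref{two}) and its mirror image give $\ell\le4E[Z;Z\le y]$ and $\hat\ell\le4E[Y;Y\le y]$. On the other hand, by (\ref{muZ}),
\[
c(y)\ge\tfrac12E[Z^2+Y^2-(Z-Y)^2;\ Z\vee Y\le y]=E[Z;Z\le y]\,E[Y;Y\le y].
\]
This proves (a). Finally $y\mu_+(y)\le2\int_{y/2}^y\mu_+du\le2P[Z>y/2]\hat\ell(y)$ by (\ref{muZ}). Together with (\ref{two}) and (a) this proves (b).
\end{proof}

Start the walk at $-x<0$ and stop it on entering $[0,\infty)$. By \cite[Corollary 1]{U2}, applied to $-S$, the expectation of $a$ at the stopping place equals $a(-x)-\kappa U(x-1)$, where $\kappa\ge0$ is a constant. Decomposing according to the last ladder point in $(-\infty,0)$, we obtain
\[
b(x)=\sum_{k=1}^xu_{\rm as}(x-k)\Psi(k),\qquad\Psi(k):=E[a(Z-k);Z>k]+\kappa .
\]
Thus $\sum_{x=1}^nb(x)=\sum_{k=1}^nU(n-k)\Psi(k)$. Using this with $n$ and with $2n$, together with (\ref{sub}) and Erickson's inequality, we get
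\begin{equation}\label{key}
\frac14\,b(n)\le\frac1{\ell(n)}\sum_{k=1}^n\Psi(k)\le4\,b^*(n)\qquad(n\ge1).
\end{equation}

If $P[X\ge2]=0$, then $EX=0$, and on $[1,\infty)$ we have $\mu_+=d_+=0$ and $\nu\ge y\mu>0$. So $B$ is empty and $b=\La_+=\De=0$. We assume from now on that $P[X\ge2]>0$.

Then $b(1)>0$. Indeed, otherwise $b$ vanishes on $[0,\infty)$, so that $a=s>0$ on $[1,\infty)$, contradicting (\ref{harm}) at $x=-1$.

In Sections 3.3 and 3.4, $x$ is a large integer and $K$ is a large constant depending only on $F$. Implied constants do not depend on $K$ until it has been fixed.

\subsec{3.3}{The lower bound}

We first prove that
\begin{equation}\label{low}
\La_+(x)\lesssim\beta:=b^*(x).
\end{equation}
By (\ref{JT}) we may assume that $\La(x)>K\beta$. Take $K\ge\La(4)/b(1)$, and define real numbers $r\in[4,x)$ and $R\ge x$ by
\[
\La(r)=K\beta,\qquad R=\inf\{y\ge x:M(y)\ge x/(K\beta)\}.
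\]
By (\ref{JT}), $J(r)+xT(R)\le6K\beta$. It remains to bound the contribution of $[r,R]$ to $\La_+(x)$. Note that
\begin{equation}\label{xR}
y\beta/x\le W(y)/K\le\La(y)/K\qquad(x<y\le R).
\end{equation}

By the choice of $r$, (\ref{sub}) and (\ref{xR}), we have $b(z)\le4\La(z)/K$ for all integers $z\in[r/4,R]$. If $K\ge4/C_0$, Proposition \ref{P10} gives $a(z)\ge C_0\La(z)$ for these $z$. Applying Lemma \ref{L12} for $z>R$, we get
\[
a(z)\gtrsim\La(z\wedge R)\qquad(z\ge r/4).
\]
In (\ref{key}) with $n=x$, keep only the terms with $k\le Z/2$ and $Z>r/2$. This gives
\begin{equation}\label{star}
E\big[(Z\wedge x)\La(Z\wedge R);\ Z>r/2\big]\lesssim\beta\ell(x).
\end{equation}
Here $\La(Z\wedge R)\ge K\beta/2$. So $E[Z\wedge x;Z>r/2]\le\ell(x)/2$ for large $K$, and hence $\ell(r)\ge\ell(x)/2$. By Lemma \ref{L13}(b),
\begin{equation}\label{th}
\vt(y)/y\lesssim P[Z>y/2]/\ell(x)\qquad(y\ge r).
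\end{equation}
Since $W\le\La$, (\ref{star}) and (\ref{th}) yield
\[
J(x)-J(r)\le\int_r^x\frac{\vt(y)}yW(y)dy\lesssim\frac1{\ell(x)}E\Big[\int_r^{(2Z)\wedge x}\La(y)dy;\ Z>r/2\Big]\lesssim\beta .
\]

Now let $x<y\le R$. By (\ref{star}), $x\La(y)P[Z>y/2]\lesssim\beta\ell(x)$. Hence (\ref{th}) and (\ref{xR}) show that $\vt(y)\lesssim1/K$. Fix $K$ so that $\vt(y)\le1/2$. If $d_+(y)>0$, then $1-\chi(y)=yd_+(y)/M(y)\le1/2$. Thus $d_+\le2\chi d_+$ on $(x,R]$, and
\[
T(x)-T(R)\le2\int_x^R\frac{\vt(y)}y\,d\La(y)\lesssim\frac{E[\La((2Z)\wedge R);\ Z>x/2]}{\ell(x)}\lesssim\frac\beta x .
\]
This proves (\ref{low}).

We turn to $\De$. We have $n^{-1}\sum_{k=1}^n(1-\cos kt)\ge1-\pi/(nt)$ for $0<t\le\pi$. Averaging the formula for $\bar a(k)$ over $k\le n$ therefore gives
\begin{equation}\label{av}
\int_{\pi/y}^\pi\fa(t)dt\le\pi s^*(n)\qquad(n\ge2y\ge2).
\end{equation}
Let $\zeta=\zeta(x)$. By (\ref{av}), Lemma \ref{L11}(a), Lemma \ref{L7}(d) and (\ref{low}),
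\[
\De(x)\le2\int_{\pi/\zeta}^\pi\fa(t)dt\lesssim b^*(2x)+\La(3\zeta)\lesssim b^*(x).
\]
Also $\La_++\De\lesssim s$ by (\ref{JT}) and Proposition \ref{P10}. Lemma \ref{L12} now gives $\La_+(x)+\De(x)\lesssim b(x)$.

\subsec{3.4}{The upper bound}

This time put $\beta=\La_+(x)$ and $\gamma=\beta+\De(x)$. We must show that $b(x)\lesssim\gamma$. If $W(x)\le K\beta$, this follows from Lemma \ref{L6} and Proposition \ref{P10}.

Suppose that $W(x)>K\beta$. Let $R\ge x$ be the largest integer with $M(R)\le x/(K\beta)$; then $x/M(R)\le12K\beta$. By Lemma \ref{L7}(c),
\begin{equation}\label{small}
\vt(y)\lesssim1/K\qquad(x\le y\le R).
\end{equation}
So for large $K$, Lemma \ref{L7}(d) gives $B\cap[1,R]\subset[1,\zeta]$ and $\La(\zeta)\lesssim\beta$, where $\zeta=\zeta(x)$.

\smallskip
{\it Step 1.} We show that
\begin{equation}\label{sW}
s^*(z)\lesssim W(z)+\gamma\qquad(1\le z\le R).
\end{equation}
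For $\pi/\zeta\le t\le\pi$, Lemma \ref{L8}(c) gives
\[
|1-\psi(t)|\gtrsim\frac1{M(x)\beta^2}\ge\frac1{M(x)W^2(x)}=\frac{M(x)}{x^2}.
\]
By Lemma \ref{L8}(a), $|1-\psi(h)|\lesssim M(x)/x^2$ for $|h|\le\pi/x$. The Schwarz inequality, applied to $E[(1-e^{itX})(1-e^{ihX})]$, shows that
\[
|1-\psi(t+h)|\le2|1-\psi(t)|+2|1-\psi(h)| .
\]

Divide $[\pi/\zeta,\pi]$ into intervals $I$ with $\pi/2x\le|I|\le\pi/x$. By these three bounds, the values of $|1-\psi|$ on any one $I$ are comparable to each other. By Lemma \ref{L9},
\[
\int_IE[1-\cos tX]dt\lesssim\int_I(1-\cos xt)E[1-\cos tX]dt .
\]
Consequently, in view of (\ref{offB}),
\[
\int_{\pi/\zeta}^\pi\fa(t)dt\lesssim\int_{\pi/\zeta}^\pi(1-\cos xt)\fa(t)dt\lesssim\De(x)+\La(\zeta)\lesssim\gamma .
\]
Thus $\De(z)\lesssim\gamma$ for all $z\le R$. For such $z$ we also have $z\beta/x\le W(z)$, so $\La(z)\lesssim W(z)+\beta$ by Lemmas \ref{L6} and \ref{L7}(b). Now (\ref{sW}) follows from Proposition \ref{P10} and the monotonicity of $\La$.

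\smallskip
{\it Step 2.} Put $Q=E[W(Z);x<Z\le R]$. We show that
\begin{equation}\label{flat}
\ell(R)\le4\ell(x),\qquad xQ\lesssim\beta\ell(x).
\end{equation}
By the renewal property, the sum of $v_{\rm ds}$ over at most $n$ consecutive integers does not exceed $V(n)$. By Lemma \ref{L13}(a), $V(n)\le6\ell(n)W(n)$. So (\ref{Zk}) and Lemma \ref{L7}(a) give
\[
Q=E\Big[\sum_{x<k\le X\wedge R}W(k)v_{\rm ds}(X-k)\Big]\le6\ell(R)E[W_x^2(X);X>x]\le\frac{48\,\ell(R)\beta}x .
\]
Hence $E[Z;x<Z\le R]\le M(R)Q\le48\ell(R)/K$. Lemma \ref{L13}(c) and (\ref{small}) now show that $\ell(R)\le2\ell(x)+C\ell(R)/K$. Fixing $K$ large proves (\ref{flat}).

\smallskip
{\it Step 3.} We bound the sum in (\ref{key}). For $k\le x$ write $\Psi(k)=\Psi_1(k)+\Psi_2(k)$, where $\Psi_1(k)=E[a(Z-k);k<Z\le R]$. By (\ref{sW}),
\begin{align*}
\sum_{k=1}^x\Psi_1(k)&\le E[(Z\wedge x)s^*(Z);2\le Z\le R]\\
&\lesssim\gamma\ell(x)+E[ZW(Z);2\le Z\le x]+xQ .
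\end{align*}
To bound the middle term, insert (\ref{muZ}) into $\int_1^x\mu_+W^2dy$ and keep only the range $Z/2\le y<Z$. With Lemma \ref{L13}(a) this gives
\[
\beta\ge\int_1^x\mu_+W^2dy\ge\frac18E[W^2(Z)\hat\ell(Z);2\le Z\le x]\ge\frac{E[ZW(Z);2\le Z\le x]}{24\,\ell(x)} .
\]
Therefore $\sum_{k=1}^x\Psi_1(k)\lesssim\gamma\ell(x)$.

For $1\le k,j\le R$ we have $a(Z-k)\le a(Z-j)+s^*(R)$. Averaging over $j$ and applying (\ref{key}) with $n=R$, we get
\[
\Psi_2(k)\le\frac1R\sum_{j=1}^R\Psi(j)+s^*(R)P[Z>R]\le\frac{5s^*(R)\ell(R)}R .
\]
By (\ref{flat}) and (\ref{sW}),
\[
\frac1{\ell(x)}\sum_{k=1}^x\Psi_2(k)\le\frac{20x}Rs^*(R)\lesssim\frac x{M(R)}+\gamma\lesssim\gamma .
\]
The left-hand inequality of (\ref{key}) now gives $b(x)\lesssim\gamma$. Theorem \ref{T1} is proved. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\subsec{4.1}{Proof of Theorem \ref{T2}}

We may assume that $P[X\ge2]>0$, since otherwise $\De=0$. With $\zeta=\zeta(x)$ we have $\De(x)\le2\int_{\pi/\zeta}^\pi\fa\,dt$ and $\La(\zeta)\lesssim\La_+(x)$. By (\ref{blocks}), $\De(x)\lesssim\La_+(x)\log x$, and the inequalities of (ii) follow from Theorem \ref{T1}. The optimality of the logarithm is shown in Section 6.1.

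Under (R), (\ref{Mq}) gives $N(y)\gtrsim M(y)$ for large $y$. So $|1-\psi(\pi/y)|\gtrsim M(y)/y^2$ for all $y\ge1$, and (\ref{offB}) holds without the factor $1-{\bf 1}_B$. Hence $\De(x)\lesssim\La(\zeta)\lesssim\La_+(x)\le6\La(x)$, which proves (i). \qed

\subsec{4.2}{Proof of Theorem \ref{T3}}

(i) Fix $x\ge1$ and put $\Phi(z)=\sum_{|k|<x}(x-|k|)a(z+k)$. By (\ref{harm}), $E\Phi(X)-\Phi(0)=x$. We have
\[
\nabla\Phi(z):=\Phi(z+1)-\Phi(z)=\sum_{j=z+1}^{z+x}[a(j)-a(j-x)],
\]
and by subadditivity every summand lies in $[-a(-x),a(x)]$. Therefore
\[
|\nabla\Phi(z)-\nabla\Phi(z')|\le2\bar a(x)\,(|z-z'|\wedge x).
\]
Put $\theta=\frac12[\nabla\Phi(0)+\nabla\Phi(-1)]$. Summing these bounds gives, for every $n\in\mathbb Z$,
\[
\Phi(n)-\Phi(0)-\theta n\le\bar a(x)\sum_{j=0}^{|n|-1}\big[j\wedge x+(j+1)\wedge x\big]=2\bar a(x)\int_0^{|n|}(u\wedge x)du .
\]
Take $n=X$ and expectations. Since $EX=0$ and $\int_0^\infty(u\wedge x)\mu(u)du=m(x)$, we obtain $x\le2\bar a(x)m(x)$.

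(ii) Put $w(y)=y/m(y)$, so that $w'=c/m^2$.

If (a) holds, then $\La\lesssim w$ by Proposition \ref{P10}. As $M\le m$, Lemma \ref{L8}(c) gives $|1-\psi(t)|\gtrsim t^2m(\pi/t)\ge t\eta(1/t)$, which is (b).

If (b) holds, Lemma \ref{L8}(a) gives $y\eta(y)\lesssim M(y)$ for large $y$. Since $m=c+y\eta$, this is (c).

If (c) holds, then $\La\asymp w\asymp W$, so $N\gtrsim M$ for large $y$ by Lemma \ref{L8}(c). It follows that $q+y|\nu|\gtrsim M\ge y^2\mu/2$, which is (R). By Theorem \ref{T2}(i), $\bar a\asymp\La\asymp w$, which is (a).

(iii) We have just seen that (H) implies (R) and $M\asymp m$. Since $(w^2)'=2yc/m^3$, Theorem \ref{T2}(i) gives
\[
a(-x)\asymp\int_1^x\mu_+w^2dy+x\int_x^\infty\mu_+\,d(w^2)+x\int_x^\infty\frac{d_+}{m^2}dy+\int_1^xd_+\,d(w^2).
\]
We have $\int_1^zw^2dy\asymp zw^2(z)$ for $z\ge2$. By Fubini's theorem the sum of the first two terms is thus comparable to $E[(X\wedge x)w^2(X);X\ge2]$.

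As $-d_+'\le\mu_+$, the last term is at most $d_+(x)w^2(x)+\int_1^x\mu_+w^2dy$. By the second inequality of (\ref{loc}),
\[
d_+(x)w^2(x)\lesssim x\int_x^{2x}\frac{d_+}{m^2}dy+\int_{x/2}^x\mu_+w^2dy .
\]
So the last term is dominated by the first and the third. \qed

\section{Proofs of Corollaries \ref{C4} and \ref{C5}}

Both proofs use the inequality
\begin{equation}\label{cT}
c_+^2(y)-c_+^2(x)=2\int_x^yc_+(u)\,u\mu_+(u)du\le2M^3(y)T(x)\qquad(1\le x\le y).
\end{equation}

\subsec{5.1}{Proof of Corollary \ref{C4}}

In view of \cite[Theorem 6]{U1} only necessity has to be proved. Suppose $a(-x)/a(x)\to0$. By Theorem \ref{T1}, $\La_++\De=o(\La+\De)$. Hence $\La\asymp\bar a\to\infty$ and $\La_+=o(\La)$. The latter relation extends from integer to real arguments because $J$ and $T$ are monotone. By Lemma \ref{L6}, $W\asymp\La$, so that $T=o(1/M)$.

Integrating by parts and using $J=o(\La)$, we get
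\[
\int_y^\infty\mu_+du\lesssim\int_y^\infty\frac{dJ}{\La^2}\le\int_y^\infty\frac{2J}{\La^3}\,d\La=o\Big(\frac1{\La(y)}\Big).
\]
Thus $E[X\vee0]<\infty$, and recurrence forces $E|X|<\infty$. Moreover $y\eta_+(y)=o(M(y))$.

Given $\ep\in(0,1)$ and a large $y$, choose $x$ with $M(x)=\ep M(y)$. Then (\ref{cT}) gives $c_+^2(y)\le(\ep^2+o(1))M^2(y)$. Hence $m_+=c_++y\eta_+=o(M)$, and $M\le m$. \qed

\subsec{5.2}{Proof of Corollary \ref{C5}}

By Theorem \ref{T1}, $\de_*>0$ means that $\La\lesssim\La_++\De$. Since $W\le\La\le3W+12\La_+$, this is the criterion in (i). Under (R), $\De\lesssim\La_+$ by Section 4.1.

For (ii), suppose that $c_+(y)+yd_+(y)\ge\ep M(y)$ for large $y$, where $0<\ep\le1$. Given a large $x$, choose $y$ with $M(y)=4M(x)/\ep$. Then $c_+(y)\ge2M(x)$ or $\vt(y)\ge\ep/2$. We obtain $\La_+(x)\gtrsim x/M(x)$ from (\ref{cT}) in the first case and from Lemma \ref{L7}(c) in the second. (The hypothesis excludes $P[X\ge2]=0$.) So $\de_*>0$ by (i).

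Finally, the two conditions displayed in (ii) give $c_+\gtrsim c$ and $M\lesssim c+yd_+$ for large $y$, so they imply the hypothesis just used. \qed

\section{Examples}

We modify the lacunary law of \cite[Section 8.2]{U1}. For $n\ge4$ let
\[
x_n=2^{n!},\qquad\lam_n=x_n^{-3/2},\qquad P[X=\pm x_n]=\tfrac12(1\mp\ep_n)\lam_n ,
\]
where $0\le\ep_n<1$. Place the remaining mass on $\pm1$ so that $EX=0$.

Let $n$ be large and write $L=x_n$, $\lam=\lam_n$ and $q=q(x_{n-1})$. Then $x_{n-1}$, $q$ and $\La(x_{n-1})$ are all $L^{o(1)}$. For $x_{n-1}\le y<L$ we have
\[
\lam\le\mu(y)\le2\lam,\qquad2c(y)=q+y^2\mu(y).
\]

\subsec{6.1}{The logarithmic factor is attained}

Let $\ep_n=0$. Then $F$ is symmetric, $a=\bar a$, $M=c$ and
\[
\La(L)\le L^{o(1)}+\int_0^\infty\frac{2\,dy}{q+\lam y^2}\lesssim\frac1{\sqrt{q\lam}} .
\]
Let $j\ge1$ and $\pi j/L\le t\le\pi(j+1)/L$. Since $\mu(L)=o(L^{-2})$,
\[
1-\psi(t)\le\de_j+\lam(1-\cos Lt),\qquad\mbox{where }\de_j=q(2\pi j/L)^2 .
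\]
The integral of $\fa$ over this interval is therefore at least $\pi/\big(L\sqrt{\de_j(\de_j+2\lam)}\big)$. This is at least $1/(2j\sqrt{3q\lam})$ as long as $\de_j\le\lam$, that is, for $j$ up to $L^{1/4-o(1)}$.

Summing over $j$ and using (\ref{av}), we get $s^*(2L)\gtrsim\La(L)\log L$. Since $\La_\pm\le6\La$, it follows that
\[
\limsup_{x\to\infty}\frac{a(x)}{\La_\pm(x)\log x}>0 .
\]
This completes the proof of Theorem \ref{T2}(ii).

Now spread each mass $\lam_n$ uniformly over $\mathbb Z\cap[-x_n,x_n]$ instead. Then $A$ still vanishes, and $c$ and $\La$ change only by bounded factors. For the new law, termwise comparison gives $1-\psi(t)\asymp t^2c(\pi/t)$ on $(0,\pi]$. Hence $\De\lesssim\La$ and $a\asymp\La$. The potential functions of the two walks thus differ by a factor of order $\log x$ along a sequence.

\subsec{6.2}{Balanced tails with $\de_*=0$}

Let $\ep_n=1/n$, so that $\mu_+\sim\mu_-$. For $y\ge1$ we have
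\[
A(y)=\sum_k\ep_k\lam_k\,[(x_k-y)\vee0].
\]
Hence $d_+=0$ on $[1,\infty)$. Also $W\le1/A\le2nL^{1/2}$ on $[1,L/2]$, so $W\le4nL^{1/2}$ on $[1,L]$.

Take $x=L^{3/4}$. By (\ref{JT}) and $M(L)\ge\frac12L^{1/2}$,
\[
\La_+(x)\le3\La(x_{n-1})+\int_{x_{n-1}}^L\Big(1\wedge\frac xy\Big)\mu_+W^2dy+\frac{3x}{M(L)}\le L^{1/4+o(1)} .
\]
Theorem \ref{T2}(ii) gives $a(-x)\le L^{1/4+o(1)}$. On the other hand $M(x)\lesssim L^{1/4}$, so that $\bar a(x)\gtrsim W(x)\gtrsim L^{1/2}$. Thus $a(-x)/a(x)\to0$ along $x=x_n^{3/4}$.

\end{document}
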